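\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathcal R}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Hat}{H^1_{\mathrm{at}}}

\title[Singular integral characterisations on flow trees]{Singular integral characterisations of the Hardy space for the flow Laplacian on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Fefferman--Stein theorem for the flow Laplacian $\LL$ on an arbitrary locally finite flow tree. For every real $\gamma\ne0$, a real integrable function $f$ has an integrable Poisson maximal function if and only if the twisted Riesz transform $\nabla\LL^{-1/2+i\gamma}f$ is integrable. The ordinary Riesz transform together with one imaginary power of $\LL$ characterises the same Hardy space. The constants depend only on $\gamma$, and no doubling condition or degree bound is assumed. On homogeneous trees we determine exactly which finite families of imaginary powers and twisted Riesz transforms give a characterisation. In particular, the twist cannot be removed. The main proof combines a convexity estimate for averages over descendants with a unique continuation argument for the symbols.
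\end{abstract}

\maketitle

\section{Introduction}

Membership in $H^1(\R^n)$ can be tested either with a maximal function or with singular integrals. Indeed, Fefferman and Stein \cite{FS72} proved that
\[
\Big\|\sup_{y>0}|e^{-y\sqrt{-\Delta}}f|\Big\|_1\simeq\|f\|_1+\sum_{j=1}^n\|R_jf\|_1 .
\]
Janson \cite{J77} and Uchiyama \cite{U82} later determined which finite systems of smooth homogeneous multipliers can replace the Riesz transforms $R_j$. For the distinguished Laplacians on trees and solvable groups of exponential growth, the known answers to the corresponding question are negative. Here we obtain a positive answer on every flow tree.

Let $T$ be a locally finite tree oriented towards an end. Each vertex $x$ has a parent $p(x)$ and a nonempty set of children $s(x)$. A flow measure is a function $\mu>0$ such that $\mu(x)=\sum_{z\in s(x)}\mu(z)$, and we call $(T,\mu)$ a flow tree. The basic example is the homogeneous tree $T_{q+1}$, $q\ge2$, with the canonical flow, which divides the mass of each vertex equally among its $q$ children. The gradient, the flow Laplacian and the Riesz transform are
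\[
\nabla f=f-f\circ p,\qquad \LL=\tfrac12\nabla^*\nabla,\qquad \RR=\nabla\LL^{-1/2}.
\]

The $L^p$ theory of $\RR$ was developed by Hebisch and Steger \cite{HS03}, by Levi, Martini, Santagati, Tabacco and Vallarino \cite{LMSTV23}, and on general flow trees in \cite{MSTV25}. At the endpoint $p=1$, most work has concerned the atomic space $\Hat$ built on admissible trapezoids \cite{ATV20,LSTV23}. On $T_{q+1}$, Santagati \cite[Theorems~1.1 and~1.2]{S22} showed that $\Hat$ is strictly smaller than each of the spaces defined by the heat maximal function, the Poisson maximal function and the Riesz transform. Liu \cite{L26} showed that $\RR$ does not map $\Hat$ boundedly into itself and that $\RR^*$ is not of weak type $(1,1)$. Sj\"ogren and Vallarino \cite{SV25} disproved the Riesz characterisation of the atomic space on $\R^2\rtimes\R^+$. For the Laplace--Beltrami operator of a Damek--Ricci space, the Riesz, heat and Poisson Hardy spaces are pairwise distinct \cite{MMVV}.

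We work with the maximal Hardy space
\[
H^1=\{f\in L^1(\mu):Mf\in L^1(\mu)\},\qquad Mf=\sup_{y>0}|e^{-y\sqrt\LL}f|,\qquad\|f\|_{H^1}=\|Mf\|_1 .
\]
Mei \cite{Mei} has shown, for general symmetric sub-Markov semigroups, that this space has a square function description and is in duality with a semigroup $\mathrm{BMO}$ space. On a flow tree, the heat maximal function defines the same space (Corollary~\ref{Cor-bdd}). Our main result supplies the description by singular integrals.

\begin{theorem}\label{Thm-main}
Let $\gamma\in\R\setminus\{0\}$. For every flow tree and every real-valued $f\in L^1(\mu)$,
\[
\|f\|_{H^1}\simeq\|f\|_1+\|\RR\LL^{i\gamma}f\|_1\simeq\|f\|_1+\|\RR f\|_1+\|\LL^{i\gamma}f\|_1 .
\]
In particular, if one of these three quantities is finite, so are the others. The constants depend only on $\gamma$.
\end{theorem}

The operators are defined pointwise on all of $L^1(\mu)$ in Section~\ref{Sec-pre}. Complex-valued functions are covered by using both $\gamma$ and $-\gamma$. By the Hahn--Banach theorem we also obtain a Fefferman--Stein decomposition of the dual: every bounded functional on the real space $H^1$ has the form
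\[
f\mapsto\int fb_0\dd\mu+\operatorname{Re}\int(\RR\LL^{i\gamma}f)\,b_1\dd\mu,\qquad b_0,b_1\in L^\infty(\mu).
\]

The proof uses neither subharmonicity nor Uchiyama's construction. We average the vector $F=(f,\RR\LL^{i\gamma}f)$ over descendants only. The $L^1$ norms of these averages decrease with the scale, and their total decrease controls the components of $F$ orthogonal to its local mean direction. Such averages carry no direct information about ancestors. The missing information is recovered by a unique continuation argument in the frequency variable, which is where $\gamma\ne0$ enters. The result is a general criterion, Theorem~\ref{Thm-crit}, consisting of Uchiyama's condition at real frequencies and a second condition at imaginary frequencies.

Our second result shows that Theorem~\ref{Thm-main} is sharp. We say that a family of operators \emph{characterises} $H^1$ if, for real $f\in L^1(\mu)$, membership in $H^1$ is equivalent to the integrability of all the images of $f$.

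\begin{theorem}\label{Thm-class}
On $T_{q+1}$ with the canonical flow, consider a finite family of operators of the form $\LL^{i\gamma}$ or $\RR\LL^{i\gamma}$, with $\gamma\in\R$. It characterises $H^1$ if and only if some member contains the factor $\RR$ and some member, possibly the same one, has $\gamma\ne0$.
\end{theorem}

All these operators are bounded from $H^1$ to $L^1(\mu)$, and $\Hat\subsetneq H^1$ by \cite[Theorem~1.1]{S22}. Hence no such family characterises $\Hat$. Table~\ref{Tab} summarises the situation. We do not treat the $ax+b$ groups.

\begin{table}[htbp]
\centering\small
\begin{tabular}{lcc}
\hline
Family & Characterises $\Hat$ & Characterises $H^1$\\
\hline
$\RR$ & No, \cite[Theorem~1.2]{S22} & No, Theorem~\ref{Thm-class}\\
$\LL^{i\gamma_1},\dots,\LL^{i\gamma_k}$ & No & No, Theorem~\ref{Thm-class}\\
$\RR$ and $\LL^{i\gamma}$, $\gamma\ne0$ & No & Yes, Theorem~\ref{Thm-main}\\
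$\RR\LL^{i\gamma}$, $\gamma\ne0$ & No & Yes, Theorem~\ref{Thm-main}\\
\hline
\end{tabular}
\caption{Characterisations on homogeneous trees.}\label{Tab}
\end{table}

Section~\ref{Sec-pre} sets up a symbolic calculus on flow trees, and Section~\ref{Sec-sq} contains the maximal and square function estimates. Theorem~\ref{Thm-main} is proved in Section~\ref{Sec-char} and Theorem~\ref{Thm-class} in Section~\ref{Sec-fail}. Implicit constants never depend on the tree, and we use the convention $0/0=0$.

\section{Preliminaries}\label{Sec-pre}

\subsection{Shift operators}
Set
\[
\Sigma f(x)=f(p(x)),\qquad\Sigma^*f(x)=\frac1{\mu(x)}\sum_{z\in s(x)}f(z)\mu(z).
\]
These operators are positive and mutually adjoint, and they preserve constants and integrals. Moreover $\Sigma^*\Sigma=I$, $\nabla=I-\Sigma$ and $\LL=I-\frac12(\Sigma+\Sigma^*)$. Since $\Sigma^*-I=\Sigma^*\nabla$,
\begin{equation}\label{Eq-move}
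\|\Sigma^a\Sigma^{*b}f-f\|_1\le(a+b)\|\nabla f\|_1,\qquad a,b\ge0 .
\end{equation}

\subsection{A symbolic calculus}
A symbol is a $2\pi$-periodic function, which we view on $[-\pi,\pi]$. For a trigonometric polynomial $u(\theta)=\sum_n\chi(n)e^{in\theta}$, define
\begin{equation}\label{Def-calc}
[u]=\sum_{b\ge0}\big(\chi(b)-\chi(-b)\big)\Sigma^{*b}+\sum_{a,b\ge0}\big(\chi(-a-b)-\chi(-a-b-2)\big)\Sigma^a\Sigma^{*b}.
\end{equation}
For even $u$ this is a form of the kernel formula for functions of $\LL$ used in \cite{LMSTV23,MSTV25}. We write
\[
\lambda(\theta)=1-\cos\theta,\qquad\zeta(\theta)=1-e^{i\theta},\qquad\varrho=\bar\zeta\lambda^{-1/2}.
\]

\begin{lemma}\label{Lem-calc}
For $f\in L^1(\mu)$ and $x\in T$,
\begin{equation}\label{Eq-pt}
|[u]f(x)|\lesssim\|u\|_{L^1(-\pi,\pi)}\|f\|_1/\mu(x).
\end{equation}
Hence $[u]f$ is defined pointwise for every integrable symbol $u$. Moreover,
\begin{equation}\label{Eq-alg}
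[1]=I,\qquad[\bar\zeta]=\nabla,\qquad\nabla^*[u]=[\zeta u],\qquad[u]\LL=[u\lambda].
\end{equation}
\end{lemma}

\begin{proof}
It suffices to prove \eqref{Eq-pt} for $f=\mathbf 1_{\{z\}}/\mu(z)$. Then $\Sigma^a\Sigma^{*b}f(x)$ equals $1/\mu(p^a(x))$ if $p^a(x)=p^b(z)$, and vanishes otherwise. So the first sum in \eqref{Def-calc} contributes at most one term. If $v$ is the nearest common ancestor of $x$ and $z$, and $d$ is their distance, the second sum contributes
\[
\sum_{l\ge0}\big(\chi(-d-2l)-\chi(-d-2l-2)\big)/\mu(p^l(v)).
\]
The weights $1/\mu(p^l(v))$ are nonincreasing. By summation by parts, this is at most $2\sup|\chi|/\mu(x)$ in modulus.

Let $E_n=\sum_{a+b=n}\Sigma^a\Sigma^{*b}$ and $E_{-1}=0$. Then $[e^{in\theta}]=\Sigma^{*n}$ for $n\ge0$, and $[e^{-in\theta}]=E_n-E_{n-2}-\Sigma^{*n}$ for $n\ge1$. For $n\ge0$, the relation $\Sigma^*\Sigma=I$ gives
\[
\Sigma^*E_n=E_{n-1}+\Sigma^{*(n+1)},\qquad E_n(\Sigma+\Sigma^*)=E_{n+1}+E_{n-1}.
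\]
This yields \eqref{Eq-alg} for exponentials, and the general case follows from \eqref{Eq-pt}.
\end{proof}

By \eqref{Eq-pt} and the spectral theorem, $[\lambda^{i\gamma}]$ and $[\varrho\lambda^{i\gamma}]$ agree with $\LL^{i\gamma}$ and $\RR\LL^{i\gamma}$ on finitely supported functions. We take them as the definitions of these operators on $L^1(\mu)$. If $u(-\theta)=\overline{u(\theta)}$, then $[u]$ preserves real functions.

Let $R\ge1$, and suppose that $u$ is supported in $|\theta|\le4/R$, with $|u^{(k)}|\le R^k$ for $k\le4$. Integration by parts bounds the Fourier coefficients of $u$ and of $(1-e^{2i\theta})u$, and gives
\begin{equation}\label{Eq-dom}
|[u]f|\lesssim K_R|f|,\qquad K_R=\sum_{b\ge0}\frac{R^{-1}\Sigma^{*b}}{(1+b/R)^4}+\sum_{a,b\ge0}\frac{R^{-2}\Sigma^a\Sigma^{*b}}{(1+(a+b)/R)^4}.
\end{equation}
The sum $c_R$ of the coefficients of $K_R$ is comparable to $1$. By \eqref{Eq-move},
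\begin{equation}\label{Eq-slow}
\|K_Rw-c_Rw\|_1\lesssim R\|\nabla w\|_1 .
\end{equation}

\subsection{Two Poisson semigroups}
Let $A$ be either $\LL$ or $\nabla^*=I-\Sigma^*$. The operators $e^{-tA}$ and their adjoints are positive and preserve constants and integrals. Define
\[
P^A_y=e^{-y\sqrt A}=\int_0^\infty k_y(t)e^{-tA}\dd t,\qquad k_y(t)=\frac{y\,e^{-y^2/4t}}{2\sqrt\pi\,t^{3/2}},\qquad Q^A_y=y\partial_yP^A_y,
\]
\[
M_Af=\sup_{y>0}|P^A_yf|,\qquad g_Af=\Big(\int_0^\infty|Q^A_yf|^2\frac{\mathrm dy}y\Big)^{1/2}.
\]
When $A$ is not indicated, it is $\LL$ unless we say otherwise. From \eqref{Eq-alg},
\begin{equation}\label{Eq-module}
[u]P_y=[ue^{-y\sqrt\lambda}],\qquad e^{-t\nabla^*}[u]=[e^{-t\zeta}u],\qquad P_y^{\nabla^*}[u]=[e^{-y\sqrt\zeta}u].
\end{equation}
In particular, $Q_y$ has symbol $\mathfrak q_y=-y\sqrt\lambda\,e^{-y\sqrt\lambda}$. By \eqref{Eq-pt}, $P^A_yf\to0$ pointwise as $y\to\infty$, for every $f\in L^1(\mu)$.

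The function $k_y(t)/y$ decreases in $y$, and $(1+y^2/t)^2k_y(t)\lesssim k_{y/2}(t)$. Therefore
\begin{equation}\label{Eq-mono}
P^A_s|f|\le\frac sy\,P^A_y|f|\quad(s\ge y),\qquad|y^m\partial_y^mP^A_yf|\lesssim P^A_{y/2}|f|\quad(m=1,2).
\end{equation}

\section{Maximal functions and square functions}\label{Sec-sq}

\subsection{Comparison of the two norms}
In this subsection $A$ is either $\LL$ or $\nabla^*$. We omit it from the notation and write $S_j=P_{2^j}$ for $j\in\ZZ$.

\begin{proposition}\label{Prop-Mg}
For all $f\in L^1(\mu)$, we have $\|Mf\|_1\simeq\|gf\|_1$.
\end{proposition}

For symmetric semigroups this equivalence is due to Mei \cite{Mei}. We give a proof because $\nabla^*$ is not symmetric, and because the following two lemmas are needed later. The first is an analogue of Davis's decomposition of a martingale \cite{D70}.

\begin{lemma}\label{Lem-maj}
Let $v_j\ge0$, $j\in\ZZ$, satisfy $v_{j+1}\le S_jv_j$. Suppose that $v^*=\sup_jv_j$ is integrable and that $v_j\to0$ pointwise as $j\to+\infty$. Then there are $\sigma_l\ge0$ such that $\sum_l\|\sigma_l\|_1\le6\|v^*\|_1$ and
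\begin{equation}\label{Def-W}
S_jv_j\le W_j:=\sum_{l\ge j}S_l\sigma_l,\qquad j\in\ZZ.
\end{equation}
\end{lemma}

\begin{proof}
Put $U_j=\sup_{i\ge j}v_i$ and $d_j=U_j-U_{j+2}$, so that $\sum_jd_j\le2v^*$. Let $c_m=\prod_{i=1}^m(1+2^{-i})<3$ and $W_j'=\sum_{l\ge j}c_{l-j}S_ld_l$. The functions $W_j'$ are nonincreasing in $j$. We claim that $S_jU_j\le W_j'$; the lemma follows with $\sigma_l=3d_l$.

Assume first that $v_j=0$ for large $j$, and argue by downward induction. If the claim holds for all indices larger than $j$, then
\[
U_{j+2}=\sup_{i>j}v_{i+1}\le\sup_{i>j}S_iU_i\le W'_{j+1}.
\]
By \eqref{Eq-mono}, $S_jS_l\le(1+2^{j-l})S_l$ on nonnegative functions. Hence
\[
S_jU_j\le S_jd_j+S_jW'_{j+1}\le W_j'.
\]
In general, apply this to $v_j\mathbf 1_{\{j\le J\}}$ and let $J\to\infty$. The passage to the limit is justified because $\sum_{l\ge L}d_l\le2U_L$ for every truncated sequence, and $\|U_L\|_1\to0$ as $L\to\infty$.
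\end{proof}

We write $W=\sum_lS_l\sigma_l$, so that $W_j\le W$ and $\|W\|_1=\sum_l\|\sigma_l\|_1$.

\begin{lemma}\label{Lem-energy}
Let $f\in L^1(\mu)$ with $gf\in L^1(\mu)$, and let $h_j^2=\int_{2^j}^{2^{j+1}}|Q_yf|^2\dd y/y$. There are $\sigma_l\ge0$ such that, with $W_j$ as in \eqref{Def-W},
\[
\|W\|_1\lesssim\|gf\|_1,\qquad\sum_jh_j^2/W_{j-2}\le8\,gf .
\]
\end{lemma}

\begin{proof}
As in \cite{FS72}, we regard $gf$ as a vector-valued maximal function. Let
\[
G(s)^2=\int_0^\infty y|\partial_yP_{y+s}f|^2\dd y=\int_s^\infty(y-s)|\partial_yP_yf|^2\dd y .
\]
Then $G(s)$ decreases from $gf$ to $0$, and $G(2s)\le P_sG(s)$ by Minkowski's inequality. Apply Lemma~\ref{Lem-maj} to $v_j=G(2^j)$. We get $v_{j-1}\le W_{j-2}$, and so
\[
h_j^2\le2(v_{j-1}^2-v_{j+1}^2)\le4W_{j-2}(v_{j-1}-v_{j+1}).
\]
It remains to sum over $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop-Mg}]
We may assume that $f$ is real.

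\textbf{Step 1: a variance inequality.} Let $V\ge0$, let $u$ be real and vanish where $V$ does, and put $\vartheta=P_yu/P_yV$. The operator $Q_y$ is obtained from $P_y$ by multiplying $k_y(t)$ by $1-y^2/2t$. Freeze $\vartheta$ at a given vertex and apply the Cauchy--Schwarz inequality to $u-\vartheta V$. This gives
\begin{equation}\label{Eq-var}
(Q_yu-\vartheta Q_yV)^2\lesssim P_{y/2}V\cdot\Big(P_y\frac{u^2}V-\frac{(P_yu)^2}{P_yV}\Big).
\end{equation}
The same inequality holds for the adjoint semigroup.

\textbf{Step 2: $\|gf\|_1\lesssim\|Mf\|_1$.} Let $Mf$ be integrable, put $u_j=S_jf$, and apply Lemma~\ref{Lem-maj} to $|u_j|$. Then $|u_j|\le V_j:=W_{j-1}$. By \eqref{Eq-mono}, $P_sV_j\lesssim V_j$ for $s\le2^{j+3}$, and $|Q_{2^j}V_j|\lesssim V_j$. Take $y=2^j$, $u=u_j$ and $V=V_j$ in \eqref{Eq-var}. Since $|\vartheta|\le1$ and $Q_{2^{j+1}}f=2Q_{2^j}u_j$,
\[
\frac{(Q_{2^{j+1}}f)^2}{V_j}\lesssim\Big(S_j\frac{u_j^2}{V_j}-\frac{u_{j+1}^2}{S_jV_j}\Big)+|Q_{2^j}V_j| .
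\]
Because $|u_{j+1}|\le\min\{V_{j+1},S_jV_j\}$, replacing the denominator $S_jV_j$ by $V_{j+1}$ causes an error of at most $|S_jV_j-V_{j+1}|$. After this replacement the integrals of the brackets telescope, and $\int u_j^2/V_j\dd\mu\le\|W\|_1$. Also, by \eqref{Eq-mono},
\[
\|S_jV_j-V_{j+1}\|_1+\|Q_{2^j}V_j\|_1\lesssim\sum_{l\ge j-1}2^{j-l}\|\sigma_l\|_1 .
\]
Consequently $\sum_j\int(Q_{2^{j+1}}f)^2/V_j\dd\mu\lesssim\|W\|_1$. For $2^{j+2}\le y\le2^{j+3}$ we have $|Q_yf|\lesssim S_{j+1}|Q_{2^{j+1}}f|$, whence
\[
(gf)^2\lesssim W\sum_jS_{j+1}\big((Q_{2^{j+1}}f)^2/V_j\big).
\]
The Cauchy--Schwarz inequality gives $\|gf\|_1\lesssim\|W\|_1\lesssim\|Mf\|_1$.

\textbf{Step 3: a synthesis estimate.} Let $w=P_r\sigma$ with $0\le\sigma\in L^1(\mu)$. Let $H_y$ be real functions that vanish where $w$ does, and vanish identically for small $y$. Put
\[
a=\int_0^{8r}Q_yH_y\frac{\mathrm dy}y,\qquad N^2=\int_0^{8r}\!\!\int\frac{H_y^2}w\dd\mu\frac{\mathrm dy}y .
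\]
We claim that
\begin{equation}\label{Eq-syn}
\|Ma\|_1\lesssim N\|\sigma\|_1^{1/2}.
\end{equation}
For a bounded real function $h$, let $\Phi(s)=\langle P_{r-s}\sigma,(P_s^*h)^2\rangle$, so that $0\le\Phi(s)\le\langle w,h^2\rangle$ for $0\le s\le r$. Use the adjoint form of \eqref{Eq-var} with $V=1$ and $u=P_y^*h$. For $y\le r/4$ we have $w\le2P_{r-2y}\sigma$, and we obtain
\[
\langle w,(Q_{2y}^*h)^2\rangle\lesssim\Phi(y)-\Phi(2y).
\]
For $r/2\le y\le8r$ we simply use $\langle w,(Q^*_yh)^2\rangle\lesssim\langle P_yw,h^2\rangle\lesssim\langle w,h^2\rangle$. Thus $\int_0^{8r}\langle w,(Q_y^*h)^2\rangle\dd y/y\lesssim\langle w,h^2\rangle$, and by duality $\int a^2/w\dd\mu\lesssim N^2$.

By \eqref{Eq-mono}, the operators $\varphi\mapsto e^{-y/r}w^{-1}P_y(w\varphi)$ form a semigroup of positive contractions on $L^1(w\mu)$ and on $L^\infty(w\mu)$. The Hopf--Dunford--Schwartz theorem \cite[Section~VIII.7]{DS58} says that the supremum of its ergodic averages is bounded on $L^2(w\mu)$. Since $|P_ya|\le\frac4y\int_0^yP_s|a|\dd s$, it follows that $\|\sup_{y\le r}|P_ya|\|_1\lesssim N\|\sigma\|_1^{1/2}$. Finally, $\|\partial_yP_yQ_s\|_{1\to1}\lesssim s/y^2$, so
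\[
\Big\|\sup_{y\ge r}|P_ya|\Big\|_1\le\int_r^\infty\|\partial_yP_ya\|_1\dd y\lesssim\int_0^{8r}\frac sr\|H_s\|_1\frac{\mathrm ds}s\lesssim N\|\sigma\|_1^{1/2}.
\]

\textbf{Step 4: $\|Mf\|_1\lesssim\|gf\|_1$.} Let $gf$ be integrable, and take $\sigma_l$ from Lemma~\ref{Lem-energy}. For $2^j\le y<2^{j+1}$, write $Q_yf=\sum_lH^l_y$, where
\[
H_y^l=Q_yf\cdot S_l\sigma_l/W_{j-2}\quad(l\ge j-2),\qquad H^l_y=0\quad(l<j-2).
\]
The corresponding numbers $N_l$, taken with $r=2^l$ and $\sigma=\sigma_l$, satisfy
\[
\sum_lN_l^2=\sum_j\int h_j^2/W_{j-2}\dd\mu\lesssim\|gf\|_1 .
\]
By \eqref{Eq-syn} and the Cauchy--Schwarz inequality, the functions
\[
f_n=4\int_{1/n}^nQ_y^2f\frac{\mathrm dy}y=(P_{2/n}-Q_{2/n})f-(P_{2n}-Q_{2n})f
\]
satisfy $\|Mf_n\|_1\lesssim\|gf\|_1$. Since $P_yf_n\to P_yf$ pointwise, Fatou's lemma completes the proof.
\end{proof}

\subsection{A grand square function}
We return to the convention that the default operator is $\LL$. Let $\omega(s)=\min\{|s|,|s|^{-1}\}^{1/4}$. For $R\ge1$ and a symbol $u$ of class $C^4$ away from $2\pi\ZZ$, define
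\[
N_R(u)=\max_{k\le4}\sup_{0<|\theta|\le\pi}\frac{|\theta|^k|u^{(k)}(\theta)|}{\omega(R\theta)},
\]
\[
\GG_Rf=\sup_{N_R(u)\le1}|[u]f|,\qquad\GG f=\Big(\sum_{j\ge0}(\GG_{2^j}f)^2\Big)^{1/2}.
\]
Note that $\GG_Rf\simeq\GG_{R'}f$ when $R\simeq R'$.

\begin{proposition}\label{Prop-grand}
We have $\|\GG_Rf\|_1\lesssim\|f\|_1$ for all $R\ge1$, and $\|\GG f\|_1\lesssim\|f\|_{H^1}$.
\end{proposition}

\begin{proof}
Let $\sum_{i\ge0}\eta_i=1$ be a standard smooth dyadic partition of unity on the punctured circle, with $\eta_i$ supported in $2^{-i}\le|\theta|\le2^{2-i}$. By \eqref{Eq-dom}, $\GG_Rf\lesssim\sum_i\omega(2^{-i}R)K_{2^i}|f|$, which proves the first estimate. Applied to the symbol $r\bar\zeta e^{-r\sqrt\lambda}$, this estimate gives
\begin{equation}\label{Eq-grad}
\|\nabla P_r\|_{1\to1}\lesssim1/r
\end{equation}
for $r\ge1$. For $r\le1$, \eqref{Eq-grad} is trivial.

Let $f\in H^1$, and take $h_i$ and $\sigma_l$ from Lemma~\ref{Lem-energy}. For $2^i\le y\le2^{i+1}$ we have $[u\eta_i]f=[u\eta_i/\mathfrak q_y]Q_yf$. Apply \eqref{Eq-dom} and average in $y$ to get
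\[
\GG_{2^j}f\lesssim\sum_{i\ge0}2^{-|i-j|/4}K_{2^i}h_i .
\]
It follows that
\[
(\GG f)^2\lesssim\sum_{i\ge0}(K_{2^i}h_i)^2\le\sup_{i\ge0}K_{2^i}W_{i-2}\cdot\sum_{i\ge0}K_{2^i}(h_i^2/W_{i-2}).
\]
The last sum has integral $O(\|gf\|_1)$. To treat the supremum, let $w_l=P_{2^l}\sigma_l$. By \eqref{Eq-slow} and \eqref{Eq-grad},
\[
\Big\|\sup_{0\le i\le l+2}K_{2^i}w_l\Big\|_1\lesssim\|w_l\|_1+\sum_{i\le l+2}2^i\|\nabla w_l\|_1\lesssim\|\sigma_l\|_1 .
\]
Sum over $l$, and use the Cauchy--Schwarz inequality and Proposition~\ref{Prop-Mg}.
\end{proof}

We call $\tau$ a \emph{Mikhlin symbol} if it is $C^4$ away from $2\pi\ZZ$ and $|\theta|^k|\tau^{(k)}(\theta)|$ is bounded on $0<|\theta|\le\pi$ for $k\le4$. Examples are $\lambda^{i\gamma}$ and $\varrho\lambda^{i\gamma}$.

\begin{corollary}\label{Cor-bdd}
\textup{(i)} For $f\in L^1(\mu)$, we have $\|\sup_{t>0}|e^{-t\LL}f|\|_1\simeq\|f\|_{H^1}$.

\textup{(ii)} If $\tau$ is a Mikhlin symbol and $f\in H^1$, then
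\[
\|[\tau]f\|_1\le\|M_{\nabla^*}[\tau]f\|_1\lesssim_\tau\|f\|_{H^1}.
\]
\end{corollary}

\begin{proof}
(i) One inequality follows from subordination. For the other, put $R=\max\{y,1\}$. Then $N_R(e^{-y^2\lambda}-e^{-y\sqrt\lambda})\lesssim1$, so $\sup_t|e^{-t\LL}f|\le Mf+C\GG f$.

(ii) Suppose first that $[\tau]f\in L^1(\mu)$. By \eqref{Eq-module}, $Q_y^{\nabla^*}[\tau]=[u_y]$ with $u_y=-y\sqrt\zeta e^{-y\sqrt\zeta}\tau$. Since $|\zeta|\simeq|\theta|$ and $\operatorname{Re}\sqrt\zeta\gtrsim|\theta|^{1/2}$, we have $N_{y^2}(u_y)\lesssim_\tau1$ for $y\ge1$, and $N_1(u_y)\lesssim_\tau y$ for $y\le1$. Thus $g_{\nabla^*}[\tau]f\lesssim_\tau\GG f$, and Propositions~\ref{Prop-Mg} and~\ref{Prop-grand} give the estimate.

For general $f\in H^1$, let $f_n=f-P_nf$. Then $Mf_n\le2Mf$. Moreover $[\tau]f_n\in L^1(\mu)$, because $N_1(\tau(1-e^{-n\sqrt\lambda}))<\infty$. By \eqref{Eq-pt}, $[\tau]f_n\to[\tau]f$ pointwise. The first case and Fatou's lemma therefore show that $[\tau]f\in L^1(\mu)$.
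\end{proof}

\section{Characterisation of $H^1$ by singular integrals}\label{Sec-char}

Let $\tau=(\tau_1,\dots,\tau_d)$ be a vector of Mikhlin symbols with $\tau_1=1$ and $\tau(-\theta)=\overline{\tau(\theta)}$. We assume that there are real orthogonal matrices $O_R$ such that
\begin{equation}\label{Eq-limit}
O_R\,\tau(\theta/R)\to t(\theta)\quad\text{in }C^4_{\mathrm{loc}}(\R\setminus\{0\})\text{ as }R\to\infty,
\end{equation}
and that the restriction of $t$ to $(0,\infty)$ has a holomorphic extension $t_+$ to $\CC\setminus(-\infty,0]$. Let $\Pi(z)\subseteq\R^d$ be the real span of $\operatorname{Re}t_+(z)$ and $\operatorname{Im}t_+(z)$.

\begin{theorem}\label{Thm-crit}
Suppose that
\begin{itemize}
\item[(a)] $\dim\Pi(\theta)=2$ for every $\theta>0$;
\item[(b)] $\dim\Pi(is)=2$ for every $s>0$, and $\bigcap_{s>0}\Pi(is)=\{0\}$.
\end{itemize}
Then $\|f\|_{H^1}\simeq_\tau\|[\tau]f\|_1$ for every flow tree and every real $f\in L^1(\mu)$.
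\end{theorem}

Condition (a) says that $t(\theta)$ and $t(-\theta)$ are linearly independent, which is the condition of \cite{J77,U82}. The symbol $(1,\varrho)$ satisfies (a) but not (b).

\begin{proof}
Corollary~\ref{Cor-bdd} gives $\|[\tau]f\|_1\lesssim\|f\|_{H^1}$. We prove the converse, allowing constants to depend on $\tau$.

\textbf{Step 1: unique continuation.} Let $\mathcal S$ be the closure of $C_c^\infty(\R\setminus\{0\})$ in the norm
\[
N(v)=\max_{k\le4}\sup_{\theta\ne0}|\theta|^k|v^{(k)}(\theta)|/\omega(\theta).
\]
By a cutoff argument, $\mathcal S$ contains every smooth $v$ on $\R\setminus\{0\}$ with $|\theta|^k|v^{(k)}|\lesssim\omega^2$ for $k\le4$. For complex-valued $\phi\in C_c^\infty(0,\infty)$, put
\[
\hat\phi(\theta)=\int_0^\infty\phi(s)e^{is\theta}\dd s,\qquad e(\theta)=-i\theta\,e^{-\sqrt{-i\theta}}.
\]
Fix a unit vector $\nu\in\R^d$. We claim that the functions $e\,\hat\phi\,(\xi\cdot t)$, with $\xi\in\R^d$ and $\xi\perp\nu$, span a dense subspace of $\mathcal S$.

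Let $\Lambda\in\mathcal S^*$ annihilate them, and let $\pi$ be the complexified orthogonal projection onto $\nu^\perp$. The formula $\langle Y,\varphi\rangle=\Lambda(e\,\varphi\,\pi t)$ defines a $\CC^d$-valued tempered distribution on $\R$, which annihilates every $\hat\phi$. Hence $Y$ is the Fourier--Laplace transform of a distribution supported in $[0,\infty)$. In particular, it is the boundary value of a function $Y(z)$ that is holomorphic in the upper half-plane.

On $\R\setminus\{0\}$, $Y$ is the product of $\pi t$ and the scalar distribution $e\Lambda$. So the holomorphic function $Y(z)\wedge\pi t_+(z)$ has boundary value zero on $(0,\infty)$. It therefore vanishes identically; see \cite[Section~3.1]{H90}. The same argument on $(-\infty,0)$ gives $Y(z)\wedge\pi t_-(z)=0$, where $t_-(z)=\overline{t_+(-\bar z)}$.

By (b), $\nu\notin\Pi(is)$ for some $s>0$. Then $\pi t_+(is)$ and its conjugate $\pi t_-(is)$ are linearly independent. Thus $Y(z)=0$ near $is$, and so $Y=0$. By (a), $\pi t$ does not vanish on $\R\setminus\{0\}$, and neither does $e$. Hence $\Lambda=0$ on $C_c^\infty(\R\setminus\{0\})$, and the claim follows from the Hahn--Banach theorem.

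\textbf{Step 2: approximation of the symbol of $Q_y$.} Fix $\varepsilon>0$. For $1\le\rho\le4$, let
\[
v_\rho(\theta)=-2^{-1/2}\rho|\theta|\exp(-2^{-1/2}\rho|\theta|).
\]
The map $\rho\mapsto v_\rho$ is continuous into $\mathcal S$. An approximation given by Step~1 for one pair $(\nu,\rho)$ persists for nearby pairs $(\nu',\rho')$, if the vectors $\xi$ are projected onto $\nu'^\perp$. By compactness there is a finite set $\mathcal F\subset C_c^\infty(0,\infty)$ with the following property. For every unit vector $\nu$ and every $\rho\in[1,4]$ there are $\xi_\phi\perp\nu$, with $|\xi_\phi|\le1$, such that
\[
N\Big(v_\rho-\sum_{\phi\in\mathcal F}e\,\hat\phi\,(\xi_\phi\cdot t)\Big)\le\varepsilon .
\]

We now return to periodic symbols. Put
\[
u_{\phi,R}=R\zeta\,e^{-\sqrt{R\zeta}}\int_0^\infty\phi(s)e^{-sR\zeta}\dd s=e^{-\sqrt{R\zeta}}\int_0^\infty\phi'(s)e^{-sR\zeta}\dd s .
\]
As $R\to\infty$, we have $u_{\phi,R}(\cdot/R)\to e\hat\phi$ and $\mathfrak q_{\rho R}(\cdot/R)\to v_\rho$ in $C^4_{\mathrm{loc}}(\R\setminus\{0\})$, uniformly in $\rho$. The symbols $u_{\phi,R}\tau$ and $\mathfrak q_{\rho R}$ satisfy $|\theta|^k|u^{(k)}|\le C_\varepsilon\,\omega(R\theta)^2$ for $k\le4$. So the regions where $R|\theta|$ is very small or very large contribute arbitrarily little to $N_R$.

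Use \eqref{Eq-limit}, apply the approximation above to $O_R\nu$, and rotate the resulting vectors back. We find $j_0=j_0(\varepsilon)\ge0$ such that the following holds whenever $R=4^j$ with $j\ge j_0$. For every unit vector $\nu$ and every $y\in[R,4R]$ there are $\xi_\phi\perp\nu$, with $|\xi_\phi|\le1$, such that
\begin{equation}\label{Eq-approx}
N_R\Big(\mathfrak q_y-\sum_{\phi\in\mathcal F}u_{\phi,R}\,(\xi_\phi\cdot\tau)\Big)\le2\varepsilon .
\end{equation}
Neither $\mathcal F$ nor $j_0$ depends on the tree.

\textbf{Step 3: the convexity estimate.} Assume for now that $f\in H^1$. Let $F=[\tau]f$, which is integrable and takes values in $\R^d$. Put $S_j=P^{\nabla^*}_{2^j}$ and $F_j=S_jF$, so that $F_{j+1}=S_jF_j$. The functions
\[
\Gamma_j=S_j|F_j|-|F_{j+1}|
\]
are nonnegative, and their integrals telescope: $\sum_j\|\Gamma_j\|_1\le\|F\|_1$.

For each $x$, choose a unit vector $\nu_j(x)$ with $\nu_j(x)\cdot F_{j+1}(x)=|F_{j+1}(x)|$. Define
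\[
\Delta_j(x)=\sup\big\{(S_j|\xi\cdot F_j|)(x):\ \xi\perp\nu_j(x),\ |\xi|\le1\big\}.
\]
If $\xi\perp\nu$, $|\xi|\le1$ and $|\nu|=1$, then $(\xi\cdot v)^2\le2|v|(|v|-\nu\cdot v)$ for all $v\in\R^d$. The Cauchy--Schwarz inequality therefore gives
\[
\Delta_j^2\le2\,\Gamma_j\,S_j|F_j| .
\]
By Lemma~\ref{Lem-maj} with $v_j=|F_j|$, and by Corollary~\ref{Cor-bdd},
\[
\Big\|\sup_jS_j|F_j|\Big\|_1\lesssim\|M_{\nabla^*}F\|_1\lesssim\|f\|_{H^1}.
\]
Consequently,
\begin{equation}\label{Eq-convex}
\Big\|\Big(\sum_j\Delta_j^2\Big)^{1/2}\Big\|_1\lesssim\|f\|_{H^1}^{1/2}\|F\|_1^{1/2}.
\end{equation}

\textbf{Step 4: absorption.} Let $R=4^j$ with $j\ge j_0$. By \eqref{Eq-module},
\[
[u_{\phi,R}(\xi\cdot\tau)]f=\int_0^\infty\phi'(s)e^{-sR\nabla^*}(\xi\cdot F_j)\dd s .
\]
Now $S_j=\int_0^\infty k_1(s)e^{-sR\nabla^*}\dd s$, and $|\phi'|\le C_\phi k_1$ because $\phi$ has compact support in $(0,\infty)$. So the left-hand side is at most $C_\phi S_j|\xi\cdot F_j|$ in modulus. At a vertex $x$, apply \eqref{Eq-approx} with $\nu=\nu_j(x)$. This yields
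\[
|Q_yf(x)|\le2\varepsilon\,\GG_{4^j}f(x)+C_\varepsilon\Delta_j(x),\qquad4^j\le y\le4^{j+1}.
\]
For $y\le4^{j_0}$ we have $|Q_yf|\le C_\varepsilon\,y\,\GG_1f$. Hence
\[
gf\le C\varepsilon\,\GG f+C_\varepsilon\Big(\sum_j\Delta_j^2\Big)^{1/2}+C_\varepsilon\GG_1f .
\]
Since $\tau_1=1$, we have $\|f\|_1\le\|F\|_1$. Propositions~\ref{Prop-Mg} and~\ref{Prop-grand}, together with \eqref{Eq-convex}, now give
\[
\|f\|_{H^1}\le C\varepsilon\|f\|_{H^1}+C_\varepsilon\|f\|_{H^1}^{1/2}\|F\|_1^{1/2}+C_\varepsilon\|F\|_1,
\]
where $C$ is independent of $\varepsilon$. Taking $\varepsilon=1/(2C)$, we obtain $\|f\|_{H^1}\lesssim\|F\|_1$.

\textbf{Step 5: removal of the assumption $f\in H^1$.} Let $f$ be real, and suppose only that $F=[\tau]f$ is integrable. Put $f_n=f-P_nf$ for $n\ge1$. Uniformly in $y$, we have $N_1(e^{-y\sqrt\lambda}(1-e^{-n\sqrt\lambda}))\lesssim n$. Thus $Mf_n\lesssim n\GG_1f$, and $f_n\in H^1$. By \eqref{Eq-module},
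\[
[\tau]f_n=F-P^{\nabla^*}_{\sqrt n}F+\big[\tau(e^{-\sqrt{n\zeta}}-e^{-n\sqrt\lambda})\big]f .
\]
The last symbol has $N_n\lesssim1$, so $\|[\tau]f_n\|_1\lesssim\|F\|_1$ by Proposition~\ref{Prop-grand}. Step~4 gives $\|Mf_n\|_1\lesssim\|F\|_1$. Since $P_yf_n\to P_yf$ pointwise, the theorem follows from Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm-main}]
We apply Theorem~\ref{Thm-crit} to the two systems
\[
\big(1,\ \varrho\cos(\gamma\log\lambda),\ \varrho\sin(\gamma\log\lambda)\big),\qquad\big(1,\ \varrho,\ \cos(\gamma\log\lambda),\ \sin(\gamma\log\lambda)\big).
\]
As $R\to\infty$,
\[
\varrho(\theta/R)\to i\sqrt2\operatorname{sgn}\theta,\qquad\log\lambda(\theta/R)+\log(2R^2)\to2\log|\theta| .
\]
So \eqref{Eq-limit} holds, with $O_R$ the rotation of the last two coordinates through the angle $\gamma\log(2R^2)$. Writing $w=2\gamma\log z$, the two limits are
\[
t_+(z)=(1,\ i\sqrt2\cos w,\ i\sqrt2\sin w),\qquad t_+(z)=(1,\ i\sqrt2,\ \cos w,\ \sin w).
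\]
For $z>0$ the number $w$ is real, and (a) is immediate in both cases. For $z=is$ we have $w=\varphi+i\pi\gamma$, where $\varphi=2\gamma\log s$ takes all real values. Put $c=\cosh\pi\gamma$ and $\kappa=\sinh\pi\gamma\ne0$.

In the first case, $\Pi(is)$ is spanned by
\[
(1,\ \sqrt2\kappa\sin\varphi,\ -\sqrt2\kappa\cos\varphi)\quad\text{and}\quad(0,\ \cos\varphi,\ \sin\varphi).
\]
It is the plane with normal $(\sqrt2\kappa,-\sin\varphi,\cos\varphi)$. These normals span $\R^3$ because $\kappa\ne0$, and (b) follows.

In the second case, $\Pi(is)$ is spanned by
\[
(1,\ 0,\ c\cos\varphi,\ c\sin\varphi)\quad\text{and}\quad(0,\ \sqrt2,\ -\kappa\sin\varphi,\ \kappa\cos\varphi).
\]
The last two coordinates of a vector in this plane are the image of the first two under an invertible linear map. This map changes sign when $\varphi$ is replaced by $\varphi+\pi$. The two corresponding planes therefore meet only in $0$, and (b) holds again.
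\end{proof}

\section{Failure of the characterisation on homogeneous trees}\label{Sec-fail}

We now prove Theorem~\ref{Thm-class}. A family satisfying the stated condition contains either some $\RR\LL^{i\gamma}$ with $\gamma\ne0$, or both $\RR$ and some $\LL^{i\gamma}$ with $\gamma\ne0$. Sufficiency thus follows from Theorem~\ref{Thm-main} and Corollary~\ref{Cor-bdd}.

For necessity we must treat families of imaginary powers, and the family $\{\RR\}$. By \eqref{Eq-pt}, the integrable functions whose images under a given family are integrable form a Banach space. This space contains $H^1$ continuously. By the open mapping theorem, it suffices to find real functions that are bounded in this space and unbounded in $H^1$.

Let $d$ be finitely supported in one level, with $\Sigma^*d=0$. Then $\Sigma^{*b}\Sigma^md=0$ for $b>m$, and the sum in \eqref{Def-calc} telescopes to give
\begin{equation}\label{Eq-half}
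[u]\Sigma^md=\sum_{n\ge0}\big(\chi(m-n)-\chi(-m-n-2)\big)\Sigma^nd,
\end{equation}
where $\chi$ denotes the Fourier coefficients of $u$.

\subsection{Imaginary powers alone}
This is the classical obstruction given by Riesz products. Fix a real $d$ as above with $\|d\|_1=1$. For an odd sequence $\varphi\in\ell^1(\ZZ)$, put $f_\varphi=\sum_{m\ge0}\varphi(m+1)\Sigma^md$. Then $\|f_\varphi\|_1=\frac12\|\varphi\|_{\ell^1}$. By \eqref{Eq-half}, an even symbol acts on $f_\varphi$ as the corresponding Fourier multiplier acts on $\varphi$.

Let $K\ge2$. Choose successively $1>\theta_K>\dots>\theta_0>0$ so that $\theta_{k-1}\le\theta_k/(4K)$ and $|\lambda(\theta_k)^{i\gamma}-1|\le1/K$ for all the exponents $\gamma$ in the family. This is possible by Dirichlet's theorem on simultaneous approximation. Let $\kappa\ge0$ be the Fej\'er sequence with Fourier transform $(1-2|\theta|/\theta_0)_+$, and set
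\[
\varphi_0(n)=\kappa(n)\sin n\theta_0,\qquad\varphi_k(n)=\varphi_{k-1}(n)(1+\cos n\theta_k).
\]
These sequences are odd, and $\|\varphi_k\|_{\ell^1}\le\sum_n\kappa(n)\prod_{l=1}^k(1+\cos n\theta_l)=1$.

The spectrum of $\varphi_0$ lies in $\theta_0/2\le|\theta|\le3\theta_0/2$, so $\|\LL^{i\gamma}f_{\varphi_0}\|_1\lesssim_\gamma1$. The spectrum of $\varphi_k-\varphi_{k-1}$ lies within $\theta_k/(2K)$ of $\pm\theta_k$. On that set, $\lambda^{i\gamma}-1$ agrees with a function whose Fourier coefficients have $\ell^1$ norm $O_\gamma(1/K)$. Summing over $k$, we find that $f=f_{\varphi_K}$ satisfies $\|f\|_1+\|\LL^{i\gamma}f\|_1\lesssim_\gamma1$.

On the other hand, the Fourier transform of $\varphi_K$ has modulus $1/4$ at $\theta_k+\theta_0$ for $1\le k\le K$. Hence $\|Q_yf\|_1\gtrsim1$ when $1\le y\theta_k\le2$. By Proposition~\ref{Prop-Mg} and Minkowski's inequality,
\[
\|f\|_{H^1}\gtrsim\Big(\int_0^\infty\|Q_yf\|_1^2\frac{\mathrm dy}y\Big)^{1/2}\gtrsim\sqrt K .
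\]

\subsection{The Riesz transform alone}
The example is built from an approximate eigenfunction of $\RR$ with a real eigenvalue. Its positive part has the form of the partition function of a disordered pinning model \cite{G07}, although we use no result from that theory.

\textbf{Step 1: construction.} Let $\alpha=3/4$, and define sequences $\phi$ and $\psi$ by
\[
\sum_{m\ge0}\phi(m)z^m=(1-z)^{-\alpha},\qquad\sum_{m\ge1}\psi(m)z^m=1-(1-z)^\alpha .
\]
Then $\psi$ is a probability distribution, and $\phi$ is its renewal sequence. The sequence $\phi$ is decreasing, and $\phi(m)\simeq(1+m)^{\alpha-1}$.

Mark one child of every vertex, and let $\kappa$ equal $q$ at marked vertices and $0$ elsewhere. Fix two siblings $v^\pm$, measure depth downwards from their level, and put $\delta^\pm=\mathbf 1_{\{v^\pm\}}/\mu(v^\pm)$. Define nonnegative functions $F^\pm$ on the subtrees of $v^\pm$, recursively in the depth, by
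\[
F^+=\delta^++\kappa\sum_{m\ge1}\psi(m)\Sigma^mF^+,\qquad F^-=\delta^-+\sum_{m\ge1}\psi(m)\Sigma^mF^- .
\]
Let $F=F^+-F^-$. In this subsection, a subscript $n$ on a function denotes its restriction to depth $n$. Since $\Sigma^*\kappa=1$, we have $\|F^\pm_n\|_1=\phi(n)$. Moreover,
\[
F=\sum_{m\ge0}\phi(m)\Sigma^md,\qquad d=\delta^+-\delta^-+(\kappa-1)\sum_{m\ge1}\psi(m)\Sigma^mF^+,
\]
where $\Sigma^*d_n=0$ and $\|d_n\|_1\le2\phi(n)$. Let $\eta$ equal $1$ on $[0,1]$, vanish on $[2,\infty)$, and be linear in between. For a large integer $N$, put
\[
f=N^{-\alpha}\sum_{n\ge0}\eta(n/N)F_n .
\]
Then $\|f\|_1\lesssim1$.

\textbf{Step 2: the bound for $\RR f$.} The Fourier coefficients of $\varrho$ are $\chi(k)=\frac{\sqrt2}{\pi}(k+\frac12)^{-1}$. By the beta integral and analytic continuation,
\[
B(x):=\sum_{m\ge0}\frac{\phi(m)}{m+x}=\frac{\Gamma(1-\alpha)\Gamma(x)}{\Gamma(x+1-\alpha)} .
\]
The reflection formula and Stirling's formula then give
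\begin{align*}
\sum_{m\ge0}\big(\chi(m-n)-\chi(-m-n-2)\big)\phi(m)&=\tfrac{\sqrt2}\pi\big(B(\tfrac12-n)+B(n+\tfrac32)\big)\\
&=\sqrt2\tan(\pi\alpha/2)\,\phi(n)+O\big((1+n)^{\alpha-2}\big).
\end{align*}
Apply \eqref{Eq-half} to each $d_k$. We see that $Y_n=\sum_m(\RR F_m)_n$ satisfies
\[
\|Y_n\|_1\lesssim\|F_n\|_1+\sum_{k\le n}(1+n-k)^{\alpha-2}\phi(k)\lesssim\phi(n).
\]

Next, $\Sigma^{*b}F_m=0$ for $b>m$. Hence \eqref{Def-calc} shows that $(\RR F_m)_n=0$ for $n<0$, and that for $n\ge0$
\begin{equation}\label{Eq-block}
\|(\RR F_m)_n\|_1\lesssim\phi(m)\min\Big\{\frac1{1+|n-m|},\frac{1+m}{(1+|n-m|)^2}\Big\}.
\end{equation}
For $n\le4N$, write
\[
N^\alpha(\RR f)_n=\eta(n/N)Y_n+\sum_m\big(\eta(m/N)-\eta(n/N)\big)(\RR F_m)_n .
\]
By \eqref{Eq-block}, the last sum has norm $\lesssim\sum_m\phi(m)/(N+m)\lesssim N^{\alpha-1}$. For $n>4N$, \eqref{Eq-block} gives directly $\|(\RR f)_n\|_1\lesssim N/n^2$. Summing over $n$, we obtain $\|\RR f\|_1\lesssim1$, uniformly in $N$.

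\textbf{Step 3: test functions.} Let $Z_m(x)+m/q$ be the number of marked vertices among $x,p(x),\dots,p^{m-1}(x)$, and set
\[
\beta_m=\min\{1,\,m^{-2/3}\max\{Z_m,0\}\}.
\]
Then $|\nabla\beta_m|\le m^{-2/3}$. Along a uniformly chosen descending path the marks are independent, so $\Sigma^{*b}\beta_m\le m^{-1/6}$ for $b\ge m$. In particular, $\int F_n^-\beta_m\dd\mu\le m^{-1/6}\phi(n)$ for $n\ge m$.

Iterating the definition of $F^+$ gives the following description of the probability measure $F_n^+\mu/\phi(n)$. Run a renewal process with gap law $\psi$, conditioned to hit $n$. Descend from $v^+$, taking the marked child at each renewal time and a uniformly chosen child at all other times.

Let $n\ge m$ and $k=\lceil6m^{2/3}\rceil$. If $g_1+\dots+g_k<m$, the last $k$ gaps equal $g_1,\dots,g_k$ with probability
\[
\frac{\phi(n-g_1-\dots-g_k)}{\phi(n)}\prod_i\psi(g_i)\ge\prod_i\psi(g_i).
\]
The sum $S$ of $k$ unconditioned gaps satisfies $\mathbb E(1-z^S)\le k(1-z)^\alpha$. Taking $z=1-1/m$ gives $\mathbb P(S\ge m)\le2km^{-\alpha}$, which tends to $0$ because $\alpha>2/3$. So, with probability tending to $1$, at least $k$ of the last $m$ steps are forced to be marked. On this event, given the renewal times, $Z_m$ has mean at least $k/2$ and variance at most $m$. By Chebyshev's inequality, $\beta_m=1$ with probability tending to $1$, uniformly in $n\ge m$. Thus there is $m_0$ such that
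\begin{equation}\label{Eq-detect}
\int F_n\beta_m\dd\mu\ge\tfrac12\phi(n),\qquad n\ge m\ge m_0 .
\end{equation}

\textbf{Step 4: the lower bound for $Mf$.} The operator $P_y$ is an average of words in $\Sigma$ and $\Sigma^*$. Since $\Sigma^*\Sigma=I$, each word reduces to some $\Sigma^a\Sigma^{*b}$, where $b$ is the difference between the maximum and the final position of a simple random walk on $\ZZ$. As $y\to\infty$, $b\to\infty$ in probability. Therefore
\[
\limsup_{y\to\infty}\|P_y\beta_m\|_\infty\le m^{-1/6},\qquad\lim_{m\to\infty}\|P_y\beta_m-\beta_m\|_\infty=0,
\]
the first for fixed $m$ and the second for fixed $y$. We can thus choose successively $y_1,m_1,y_2,m_2,\dots$, with $m_j$ increasing, $m_j\ge m_0$ and $m_j^{-1/6}\le2^{-j}/40$, so that
\[
\sum_{i<j}\|P_{y_j}\beta_{m_i}\|_\infty\le\tfrac1{20},\qquad\|P_{y_j}\beta_{m_j}-\beta_{m_j}\|_\infty\le\tfrac1{20}.
\]
The functions $h_j=\beta_{m_j}\prod_{i<j}(1-\beta_{m_i})$ are nonnegative and satisfy
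\[
\sum_jh_j\le1,\qquad\|P_{y_j}h_j-\beta_{m_j}\|_\infty\le\tfrac1{10}.
\]
Fix $J$, and recall that $\|F_n\|_1=2\phi(n)$. By \eqref{Eq-detect}, for $j\le J$,
\[
\int fP_{y_j}h_j\dd\mu\ge N^{-\alpha}\Big(\frac3{10}\sum_{n\le N}\phi(n)-3\sum_{n<m_J}\phi(n)\Big).
\]
When $N$ is large in terms of $J$, this is at least an absolute constant $c>0$. Since $P_y$ is symmetric,
\[
\|Mf\|_1\ge\sum_{j\le J}\int(P_{y_j}f)\,h_j\dd\mu\ge cJ .
\]
As $J$ is arbitrary and $\|f\|_1+\|\RR f\|_1\lesssim1$, the proof of Theorem~\ref{Thm-class} is complete.\qed

\begin{thebibliography}{LMSTV23}

\bibitem[ATV20]{ATV20} L.~Arditti, A.~Tabacco and M.~Vallarino, \emph{Hardy spaces on weighted homogeneous trees}, in: Advances in Microlocal and Time-Frequency Analysis, Birkh\"auser, 2020.

\bibitem[D70]{D70} B.~Davis, \emph{On the integrability of the martingale square function}, Israel J. Math. \textbf{8} (1970), 187--190.

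\bibitem[DS58]{DS58} N.~Dunford and J.~T.~Schwartz, \emph{Linear Operators, Part I}, Interscience, 1958.

\bibitem[FS72]{FS72} C.~Fefferman and E.~M.~Stein, \emph{$H^p$ spaces of several variables}, Acta Math. \textbf{129} (1972), 137--193.

\bibitem[G07]{G07} G.~Giacomin, \emph{Random Polymer Models}, Imperial College Press, 2007.

\bibitem[HS03]{HS03} W.~Hebisch and T.~Steger, \emph{Multipliers and singular integrals on exponential growth groups}, Math. Z. \textbf{245} (2003), 37--61.

\bibitem[H90]{H90} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem[J77]{J77} S.~Janson, \emph{Characterizations of $H^1$ by singular integral transforms on martingales and $\R^n$}, Math. Scand. \textbf{41} (1977), 140--152.

\bibitem[LMSTV23]{LMSTV23} M.~Levi, A.~Martini, F.~Santagati, A.~Tabacco and M.~Vallarino, \emph{Riesz transform for a flow Laplacian on homogeneous trees}, J. Fourier Anal. Appl. \textbf{29} (2023).

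\bibitem[LSTV23]{LSTV23} M.~Levi, F.~Santagati, A.~Tabacco and M.~Vallarino, \emph{Analysis on trees with nondoubling flow measures}, Potential Anal. \textbf{58} (2023).

\bibitem[L26]{L26} J.~Liu, \emph{Endpoint behaviour of vertical and horizontal Riesz transforms for the flow Laplacian on homogeneous trees}, arXiv:2611.24683.

\bibitem[MMVV]{MMVV} A.~Martini, S.~Meda, M.~Vallarino and G.~Veronelli, \emph{Inclusions and noninclusions of Hardy type spaces on certain nondoubling manifolds}, arXiv:2207.02532.

\bibitem[MSTV25]{MSTV25} A.~Martini, F.~Santagati, A.~Tabacco and M.~Vallarino, \emph{Riesz transform and spectral multipliers for the flow Laplacian on nonhomogeneous trees}, arXiv:2310.09113.

\bibitem[Mei]{Mei} T.~Mei, \emph{Dimension-free $H^1$--BMO duality: an endpoint of Stein's universal Littlewood--Paley theory}, arXiv:1204.5082, revised version.

\bibitem[S22]{S22} F.~Santagati, \emph{Hardy spaces on homogeneous trees with flow measures}, J. Math. Anal. Appl. \textbf{510} (2022), Paper No.~126015.

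\bibitem[SV25]{SV25} P.~Sj\"ogren and M.~Vallarino, \emph{Hardy spaces and Riesz transforms on a Lie group of exponential growth}, arXiv:2406.08032.

\bibitem[U82]{U82} A.~Uchiyama, \emph{A constructive proof of the Fefferman--Stein decomposition of $\mathrm{BMO}(\R^n)$}, Acta Math. \textbf{148} (1982), 215--241.

\end{thebibliography}

\end{document}
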